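\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\nH}{\nabla_H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\iQ}{\int_0^t\!\!\int_\Omega}
\allowdisplaybreaks


\begin{document}
\title[Hydrostatic approximation for rough data]{The hydrostatic limit to the
horizontally viscous primitive equations for initial data without derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the small aspect ratio limit of the three-dimensional Navier-Stokes equations
with horizontal viscosity $1$ and vertical viscosity $o(\eps^2)$, where $\eps$ is the
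aspect ratio. Li, Titi and Yuan proved strong convergence to the primitive equations with
only horizontal viscosity, on all finite time intervals, for $v_0\in H^1$ with
$\partial_zv_0\in L^m$, $m>2$. We show that strong convergence requires no derivative of the
data. If $\sup_z|v_0|$ is square integrable, or if $e^{a|v_0|^2}$ is integrable for some
$a>0$, then arbitrary Leray-Hopf weak solutions converge strongly in the energy norm, along a
subsequence and on every finite time interval, to a weak solution that satisfies the energy
equality. Consequently this holds almost surely for any finite energy datum whose Fourier
coefficients are given random signs. For a residual set of finite energy data the whole
family converges. For every finite energy datum, we prove that neither the energy nor the
horizontal dissipation concentrates at large velocities.
\end{abstract}

\maketitle

\section{Introduction}

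Large scale models of the ocean and the atmosphere replace the vertical momentum equation by
the hydrostatic balance. When the vertical eddy viscosity is weak, the resulting primitive
equations dissipate only in the horizontal directions, and nothing in them is known to smooth
out a general layered velocity field. The available derivations of these equations from the
Navier-Stokes equations therefore assume vertical regularity of the initial velocity. The
purpose of this paper is to remove that assumption.

\subsection{The scaled Navier-Stokes equations}
Let $M=(0,L_1)\times(0,L_2)$, $\Omega=M\times(-1,1)$ and $Q_T=\Omega\times(0,T)$. We write
$x\in M$ and $z\in(-1,1)$ for the horizontal and vertical variables, $\nH$ and $\Delta_H$ for
the gradient and the Laplacian in $x$, and $\|\cdot\|_q$, $\|\cdot\|_{q,M}$ for the norms of
$L^q(\Omega)$, $L^q(M)$.

Consider a layer of depth $\eps\le1$ with stress-free top and bottom, horizontal viscosity $1$
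and vertical viscosity $\eps^2\delta$, $\delta>0$. After reflection and rescaling, as in
\cite{LT,LTY}, the velocity $u=(v,w)$, $v=(v_1,v_2)$, and the pressure $p$ solve
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tv+u\cdot\nabla v-\Delta_Hv-\delta\partial_z^2v+\nH p=0,\\
&\eps^2(\partial_tw+u\cdot\nabla w-\Delta_Hw-\delta\partial_z^2w)+\partial_zp=0,\\
&\nH\cdot v+\partial_zw=0
\end{aligned}\right.
\end{equation}
in $\Omega$. The unknowns are periodic in all the spatial variables, $v$ and $p$ are even in
$z$, and $w$ is odd in $z$. The setting of \cite{LTY} is $\delta=\eps^{\alpha-2}$ with
$\alpha>2$. Here $\eps$ and $\delta$ tend to zero independently. The horizontal velocity takes
its values in
\[
\cH=\Big\{v\in L^2(\Omega)^2:\ v\text{ is even in }z,\ \ \nH\cdot\int_{-1}^1v\,dz=0\Big\},
\]
and it determines the vertical one through
\begin{equation}\label{w}
w=-\int_{-1}^z\nH\cdot v\,dz'.
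\end{equation}
We set
\[
U=(v,\eps w),\qquad E=\|U\|_2^2,\qquad D=\|\nH U\|_2^2+\delta\|\partial_zU\|_2^2.
\]

\begin{definition}
A weak solution to \eqref{NS} is a field
$u\in C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$ with the above symmetries that
solves \eqref{NS} in the sense of distributions for some periodic $p$. It is a Leray-Hopf
weak solution if $E(t)+2\int_0^tD\,ds\le E(0)$ for all $t\ge0$.

An \emph{approximating sequence} for $v_0\in\cH$ is any sequence $u_n=(v_n,w_n)$ of
Leray-Hopf weak solutions, with parameters $(\eps_n,\delta_n)\to(0,0)$, such that
\[
\|v_n(0)-v_0\|_2+\eps_n\|w_n(0)\|_2\to0.
\]
\end{definition}

Leray-Hopf weak solutions exist for all symmetric divergence-free $L^2$ data \cite{Tem}. If
$\nH\cdot v_0\in L^2$, one may take $v_n(0)=v_0$, as in \cite{LTY}. In general, one obtains an
approximating sequence by mollifying $v_0$ horizontally at scale $\eps_n^{1/2}$ and using
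\eqref{w}.

\subsection{The primitive equations and earlier work}
The formal limit of \eqref{NS} is
\begin{equation}\label{PE}
\partial_tv+u\cdot\nabla v-\Delta_Hv+\nH p=0,\qquad\partial_zp=0,\qquad
\nH\cdot v+\partial_zw=0.
\end{equation}
It is convenient to allow a Reynolds stress $R$ in the weak formulation.

\begin{definition}
Let $R$ be a symmetric $2\times2$ matrix field, integrable on every $Q_T$. We call
$v\in C_w([0,\infty);\cH)$ a weak solution to \eqref{PE} with stress $R$ if
$\nH v\in L^2(Q_T)$ for all $T$ and, with $w$ given by \eqref{w},
\begin{equation}\label{weak}
\Big[\int_\Omega v\cdot\varphi\Big]_0^t+\iQ(\nH v:\nH\varphi-v\cdot\partial_t\varphi)
=\iQ\big((v\otimes v+R):\nH\varphi+wv\cdot\partial_z\varphi\big)
\end{equation}
for all $t$ and all smooth periodic $\varphi$ with values in $\cH$. If $R=0$, we call $v$ a
weak solution. A weak solution on $[0,T]$ is strong if
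\[
v\in L^\infty(0,T;H^1),\qquad\nH v\in L^2(0,T;H^1),\qquad\partial_tv\in L^2(Q_T).
\]
\end{definition}

With full viscosity, the primitive equations have global weak solutions by
Lions--Temam--Wang \cite{LTW} and global strong solutions by Cao--Titi \cite{CT}. They were
derived from \eqref{NS} with $\delta=1$ by Az\'erad--Guill\'en \cite{AG} in the weak topology,
and by Li--Titi \cite{LT} and Furukawa et al.\ \cite{F1} in strong topologies. For \eqref{PE},
Cao--Li--Titi \cite{CLT1} proved that every $v_0\in\cH\cap H^2$ has a global strong solution.
See \cite{CLT2} for data near $H^1$, and Hussein--Saal--Wrona \cite{HSW} for data with
$\partial_zv_0\in L^2$.

The closest work to ours is that of Li--Titi--Yuan \cite{LTY}. For $v_0\in H^1$, their
Theorem~1.1 gives the convergence of Leray-Hopf weak solutions in the energy norm, at the rate
$\eps+\delta^{1/2}$, on the time interval where the local strong solution to \eqref{PE}
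exists. If also $\partial_zv_0\in L^m$ for some $m>2$, it gives the same on every finite
interval. Pu--Zhou \cite{PZ} extended this to the Boussinesq system, Furukawa et al.\
\cite{F2} treated independent $\eps$ and $\delta$ by maximal regularity, and Lemari\'e
\cite{Lem} studied the limit in the anisotropic Besov space $\mathcal B^{0,1/2}$. All these
results use at least half a vertical derivative of the data. The energy inequality alone
gives no compactness of $v_n$ in $z$, so it does not even identify the limit of
$v_n\otimes v_n$.

\subsection{Main results}
Given an approximating sequence and a candidate limit $v$, we measure the error by the
quantity used in \cite{LTY}, namely
\begin{align*}
\cE_n(T)={}&\sup_{0\le t\le T}\big(\|v_n-v\|_2^2+\eps_n^2\|w_n\|_2^2\big)\\
&+\int_0^T\Big(\|\nH(v_n-v)\|_2^2+\eps_n^2\|\nH w_n\|_2^2
+\delta_n\|\partial_zU_n\|_2^2\Big)dt,
\end{align*}
where $U_n=(v_n,\eps_nw_n)$. By \eqref{w}, $\cE_n(T)\to0$ also implies
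$(w_n,\partial_zw_n)\to(w,\partial_zw)$ in $L^2(Q_T)$.

\begin{theorem}\label{thm1}
Suppose that $v_0\in\cH$ satisfies one of the two conditions
\[
\text{\rm(A)}\quad\int_M\operatorname*{ess\,sup}_{z}|v_0|^2\,dx<\infty,\qquad\quad
\text{\rm(B)}\quad\int_\Omega e^{a|v_0|^2}<\infty\ \text{ for some }a>0.
\]
Let $u_n$ be any approximating sequence for $v_0$. Then the following hold.

(i) There are a subsequence and a global weak solution $v\in C([0,\infty);\cH)$ to
\eqref{PE}, with $v(0)=v_0$, such that
\begin{equation}\label{conv}
\lim_{n\to\infty}\cE_n(T)=0\qquad\text{for every }T<\infty.
\end{equation}
This solution satisfies
\begin{equation}\label{EE}
\|v(t)\|_2^2+2\int_0^t\|\nH v\|_2^2\,ds=\|v_0\|_2^2\qquad\text{for every }t\ge0.
\end{equation}

(ii) If \eqref{PE} has a strong solution on $[0,T]$ with datum $v_0$, then $v$ coincides
with it on $[0,T]$, and $\cE_n(T)\to0$ along the whole sequence.
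\end{theorem}

Condition (A) holds if $v_0\in L^2(M;H^s(-1,1))$ for some $s>1/2$, if
$v_0\in\mathcal B^{0,1/2}$, or if $v_0$ is merely bounded. In particular it holds for all
$H^1$ data, so Theorem \ref{thm1} contains the convergence statements of
\cite[Theorem 1.1]{LTY}. The data $v_n(0)$ need not satisfy (A) or (B).

Condition (B) is weak enough to cover almost all finite energy data. Let $(e_j)$ be a real
trigonometric orthonormal basis of $\cH$. Its elements are of the form
$\mathbf c\cos(\pi mz)\cos(\ell\cdot x)$ or $\mathbf c\cos(\pi mz)\sin(\ell\cdot x)$, with
$\mathbf c\cdot\ell=0$ when $m=0$.

\begin{theorem}\label{thm2}
(i) Let $\sum_jc_je_j$ be any element of $\cH$, and let $s_j=\pm1$ be independent fair signs.
Almost surely, the conclusion of Theorem \ref{thm1}(i) holds for $v_0=\sum_js_jc_je_j$ and
for all of its approximating sequences.

(ii) There is a residual subset $\mathcal G$ of $\cH$ with the following property. Each
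$v_0\in\mathcal G$ has a global weak solution $v\in C([0,\infty);\cH)$ to \eqref{PE},
satisfying \eqref{EE}, such that \eqref{conv} holds for every approximating sequence, without
passing to a subsequence.
\end{theorem}

The signs in (i) change no $H^s$ norm, so these data have in general no Sobolev regularity in
any direction. Finally, with no hypothesis beyond finite energy, we rule out concentration.

\begin{theorem}\label{thm3}
Let $v_0\in\cH$ be arbitrary and let $u_n$ be an approximating sequence. For all $T,K>0$,
\begin{equation}\label{tail}
\limsup_{n\to\infty}\Big(\sup_{t\le T}\int_{\{|v_n|>K\}}|v_n|^2
+\int_0^T\!\!\int_{\{|v_n|>K\}}|\nH v_n|^2\Big)\le C\omega(K),
\end{equation}
where $C$ depends only on $T$, $M$ and $\|v_0\|_2$, and
\[
\omega(K)=\int_\Omega|v_0|^2\min\{1,|v_0|^2/K^2\}\longrightarrow0\quad\text{as }K\to\infty.
\]
Along a subsequence, for every $T$, one has $v_n\to v$ in $C_w([0,T];L^2)$,
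$(\nH v_n,w_n)\rightharpoonup(\nH v,w)$ in $L^2(Q_T)$, and
$(v_n-v)\otimes(v_n-v)\rightharpoonup R$ in $L^1(Q_T)$. The limit $v$ is a weak solution to
\eqref{PE} with stress $R$ and datum $v_0$.
\end{theorem}

\begin{remark}
There is no rate of convergence under (A) or (B). Take $v_0=(f(z),0)$ with
$f=\sum_jj^{-2}\cos(\pi m_jz)$, where $m_j$ is an increasing sequence of integers. Then
$(e^{\delta t\partial_z^2}v_0,0)$ solves \eqref{NS}, its limit is the stationary solution
$v_0$, and the error at $t=1$ is at least $cj^{-2}$ whenever $\delta\ge m_j^{-2}$. A suitable
choice of $m_j$ makes the convergence as slow as one wishes. The same example shows that
$T=\infty$ is not allowed in \eqref{conv}.
\end{remark}

\begin{remark}
The ideal statement would be \eqref{conv} for every $v_0\in\cH$. We do not prove this.
Theorem \ref{thm3} leaves open whether oscillations can produce $R\neq0$ for some datum, which
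would have to be exceptional in both senses of Theorem \ref{thm2}. We also do not claim that
the limit in Theorem \ref{thm1}(i) is unique.
\end{remark}

The main obstacle is that a Leray-Hopf weak solution to \eqref{NS} has no known uniform bound
beyond the energy. The $L^q$ estimates for the primitive equations, due to Cao--Titi
\cite{CT} and, with growth $\sqrt q$, to Cao--Li--Titi \cite{CLT1}, rest on $\partial_zp=0$.
We show that the part of the pressure depending on $z$ contributes only $O(\eps^{1/4})$ to
the balance of any Lipschitz function of $v$ with bounded Hessian. Truncated forms of the
hydrostatic estimates then hold asymptotically. They give Gaussian tails under (B) and, for a
short time, a barrier independent of $z$ under (A). Either bound forces $R=0$.

Renormalization and the commutator estimate come from DiPerna--Lions \cite{DL}.
Demmel--Wiedemann \cite{DW} have used renormalization for the two-dimensional horizontally
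viscous Navier-Stokes equations. Our use of Gaussian tails follows the idea of Yudovich
\cite{Yud}. The randomization goes back to Paley--Zygmund \cite{PaZ}; see also
Burq--Tzvetkov \cite{BT}. Theorem \ref{thm2}(ii) is a soft consequence of stability at smooth
data, by a category argument used for the Euler equations in \cite{LMP,Gal}.

Section 2 contains some auxiliary lemmas. In Section 3 we estimate the pressure and prove
Theorem \ref{thm3}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5.

\section{Preliminaries}

We use the mixed norms $L^q_xL^r_z$, in which the norm in $z$ is taken first, and we put
\[
[f]_t^2=\sup_{s\le t}\|f(s)\|_2^2+\int_0^t\|\nH f\|_2^2\,ds,\qquad
\|f\|_{Y_t}^4=\int_0^t\|f\|_{L^4_xL^2_z}^4\,ds.
\]
The function $G=\|f\|_{L^2_z}$ satisfies $|\nH G|\le\|\nH f\|_{L^2_z}$. The Ladyzhenskaya
inequality on $M$ thus gives
\begin{equation}\label{lad}
\|f\|_{L^4_xL^2_z}^2\le C\|f\|_2(\|f\|_2+\|\nH f\|_2),\qquad\|f\|_{Y_t}\le C[f]_t,
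\end{equation}
where the last constant depends on $M$ and on an upper bound for $t$. For a $C^2$ function
$\Psi$ we abbreviate $\Psi''(g)[h]=h\cdot\Psi''(g)h$ and
$\Psi''(g)[\nH g]=\sum_{j=1}^2\Psi''(g)[\partial_jg]$.

\begin{lemma}\label{chain}
Let $u\in L^2(Q_T)$ be divergence-free. Let $g\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ be a scalar
or vector valued solution to
\[
\partial_tg+u\cdot\nabla g-\Delta_Hg-\delta\partial_z^2g=f\in L^1(Q_T).
\]
If $\Psi\in C^2$ has bounded first and second derivatives, then for all $t\le T$,
\[
\Big[\int_\Omega\Psi(g)\Big]_0^t+\iQ\big(\Psi''(g)[\nH g]+\delta\Psi''(g)[\partial_zg]\big)
=\iQ f\cdot\Psi'(g).
\]
\end{lemma}

\begin{proof}
Let $g^\kappa$ be a spatial mollification of $g$. It is absolutely continuous in time, and the
identity holds for $g^\kappa$ with $(f-u\cdot\nabla g)^\kappa$ in place of $f$. As
$\kappa\to0$, this source converges in $L^1(Q_T)$, $\nabla g^\kappa\to\nabla g$ in $L^2(Q_T)$,
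and $g^\kappa(s)\to g(s)$ in $L^2$ for every $s$. Moreover, $\Psi'(g^\kappa)$ and
$\Psi''(g^\kappa)$ converge boundedly and in measure. So we may pass to the limit. Finally,
$\int_\Omega(u\cdot\nabla g)\cdot\Psi'(g)=\int_\Omega u\cdot\nabla\Psi(g)=0$ for a.e.\ $t$,
because $\Psi(g)\in H^1$.
\end{proof}

The next lemma requires no vertical derivative of $v$.

\begin{lemma}\label{energy}
Let $v$ be a weak solution to \eqref{PE} with stress $R$. If $v\in L^4(Q_T)$ and
$R\in L^2(Q_T)$, then $v\in C([0,T];\cH)$ and
\[
\|v(t)\|_2^2+2\int_0^t\|\nH v\|_2^2\,ds=\|v(0)\|_2^2+2\iQ R:\nH v,\qquad t\le T.
\]
\end{lemma}

\begin{proof}
Let $S$ and $J$ be convolutions with smooth even mollifiers, in $x$ and in $z$ respectively.
Both preserve $\cH$. By \eqref{weak}, $SJv\in W^{1,1}(0,T;\cH)$, so we may test with
$S^2J^2v$. We have $v\otimes v+R\in L^2(Q_T)$, $wv\in L^{4/3}(Q_T)$ and
$\partial_zJ^2v\in L^4(Q_T)$. Letting $S\to I$ therefore gives
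\[
\Big[\tfrac12\|Jv\|_2^2\Big]_0^t+\int_0^t\|\nH Jv\|_2^2\,ds
=\iQ(v\otimes v+R):\nH J^2v+\iQ J(wv)\cdot\partial_zJv.
\]
As $J\to I$, the first integral on the right tends to
\[
-\frac12\iQ(\nH\cdot v)|v|^2+\iQ R:\nH v.
\]
With $r=\partial_z(J(wv)-wJv)$, the second one equals
\[
-\frac12\iQ\partial_zw\,|Jv|^2-\iQ r\cdot Jv.
\]
If $\rho$ is the kernel of $J$, then
\[
r=\int\rho'(\zeta)\big(w(z-\zeta)-w(z)\big)v(z-\zeta)\,d\zeta-\partial_zw\,Jv,
\]
so that $\|r\|_{L^{4/3}(Q_T)}\le C\|\partial_zw\|_{L^2(Q_T)}\|v\|_{L^4(Q_T)}$, uniformly in $J$.
Keeping $w$ fixed, $r\to0$ in $L^{4/3}(Q_T)$ if $v$ is replaced by a smooth field. By density
the same is true for $v$ itself. Since $\partial_zw=-\nH\cdot v$, the cubic terms cancel in the
limit, and the identity follows. It shows that $\|v(t)\|_2$ is continuous, so the weakly
continuous function $v$ is strongly continuous.
\end{proof}

For functions on $M\times(0,\tau)$, let $\|b\|_{X_\tau}=\|b\|_{L^4}+\|\nH b\|_{L^2}$.

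\begin{lemma}\label{barrier}
There are $\sigma_0,C_0>0$, depending only on $M$, with the following property. Let
$\tau\le1$, and let $b_0\in L^2(M)$ and $h\in L^{4/3}(M\times(0,\tau))$ be nonnegative, with
\[
\|e^{t\Delta_H}b_0\|_{X_\tau}+\|h\|_{L^{4/3}}\le\sigma\le\sigma_0.
\]
Then the problem
\[
\partial_tb-\Delta_Hb=2b|\nH b|+h,\qquad b(0)=b_0,
\]
has a nonnegative solution $b\in C([0,\tau];L^2(M))$ with $\|b\|_{X_\tau}\le C_0\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal If$ be the solution of the heat equation with source $f$ and zero datum. The
energy estimate and \eqref{lad} give
\[
\|\mathcal If\|_{C([0,\tau];L^2)}+\|\mathcal If\|_{X_\tau}\le C\|f\|_{L^{4/3}}.
\]
In addition,
\[
\big\|b|\nH b|-\tilde b|\nH\tilde b|\big\|_{L^{4/3}}
\le(\|b\|_{X_\tau}+\|\tilde b\|_{X_\tau})\|b-\tilde b\|_{X_\tau}.
\]
For suitable $C_0$ and $\sigma_0$, the map $b\mapsto e^{t\Delta_H}b_0+\mathcal I(2b|\nH b|+h)$ is
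therefore a contraction of the closed set $\{b\ge0,\ \|b\|_{X_\tau}\le C_0\sigma\}$.
\end{proof}

\begin{lemma}\label{moment}
Let $f_n^2\rightharpoonup F$ in $L^1(Q_T)$, $1<r<\infty$ and $A>0$. Suppose that for every
$\kappa>0$ one can write $|f_n|\le f_n'+f_n''$ with
\[
\limsup_n\|f_n'\|_{L^{2r}(Q_T)}\le A,\qquad\limsup_n\|f_n''\|_{L^2(Q_T)}\le\kappa.
\]
Then $F\in L^r(Q_T)$.
\end{lemma}

\begin{proof}
For bounded $\psi\ge0$ one has
$\int_{Q_T}F\psi\le2A^2\|\psi\|_{L^{r/(r-1)}}+2\kappa^2\|\psi\|_{L^\infty}$. Let $\kappa\to0$
and use duality.
\end{proof}

\section{Estimates for finite energy data and proof of Theorem \ref{thm3}}

We will need to restart the sequence at a positive time, so we work with a slightly larger
class. A sequence of weak solutions $u_n$ to \eqref{NS}, with $(\eps_n,\delta_n)\to(0,0)$, is
called \emph{admissible} for $v_0\in\cH$ if $v_n(0)\to v_0$ in $L^2$ and
\begin{equation}\label{adm}
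E_n(t)+2\int_0^tD_n\,ds\le\|v_0\|_2^2+o(1)\qquad\text{uniformly in }t\ge0.
\end{equation}
Every approximating sequence is admissible. In this section and the next, $u_n$ is an
admissible sequence and $T<\infty$ is arbitrary. The symbol $o(1)$ refers to $n\to\infty$, with
all other parameters fixed. Discarding finitely many terms, we get from \eqref{adm},
\eqref{lad} and \eqref{w} that
\begin{equation}\label{basic}
[U_n]_T+\|U_n\|_{Y_T}+\|w_n\|_{L^2(Q_T)}\le C(T,M,\|v_0\|_2).
\end{equation}

We first describe the pressure. Let $(\ell,m)$ be the Fourier variables dual to $(x,z)$, and
let $\zeta=(\ell,m/\eps)$. Taking the divergence of \eqref{NS} gives, for $\zeta\ne0$,
\begin{equation}\label{pres}
\widehat p=-\sum_{i,j=1}^3\frac{\zeta_i\zeta_j}{|\zeta|^2}\,\widehat{U_iU_j}.
\end{equation}
The function $\zeta_i\zeta_j/|\zeta|^2$ is a multiplier of $L^q(\mathbb R^3)$ for $1<q<\infty$,
and multiplier norms are invariant under linear changes of variable. By de Leeuw's restriction
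theorem \cite{dL}, the multipliers in \eqref{pres} are bounded on $L^q(\Omega)$, uniformly in
$\eps$. A weak solution belongs to $L^{10/3}(Q_T)$, so $\nabla(U\otimes U)$ and $\nabla p$
belong to $L^{5/4}(Q_T)$. Hence Lemma \ref{chain} applies to $g=v_n$, with $f=-\nH p_n$.

The vertical average $\bar p_n=\frac12\int_{-1}^1p_n\,dz$ corresponds to $m=0$ in \eqref{pres}.
Thus
\begin{equation}\label{pbar}
\nH\bar p_n=\mathcal T\int_{-1}^1\nH(v_n\otimes v_n)\,dz,
\end{equation}
where $\mathcal T$ is a fixed matrix of products of Riesz transforms on $M$. In particular,
\begin{equation}\label{pbar2}
\|\nH\bar p_n\|_{4/3,M}\le C\|v_n\|_{L^4_xL^2_z}\|\nH v_n\|_2.
\end{equation}
The rest of the pressure is negligible in the following sense.

\begin{proposition}\label{pro1}
For every vector field $F\in L^\infty(Q_T)$ with $\nH F\in L^2(Q_T)$,
\[
\int_0^T\Big|\int_\Omega\nH(p_n-\bar p_n)\cdot F\Big|\,dt
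\le C\eps_n^{1/4}\big(\|F\|_{L^\infty(Q_T)}+\|\nH F\|_{L^2(Q_T)}\big).
\]
\end{proposition}

\begin{proof}
We omit the index $n$. Let $T_{ij}$ be the multiplier whose symbol vanishes for $m=0$ and, for
$m\ne0$, equals
\[
-\frac{\zeta_i\zeta_j}{|\zeta|^2}\quad\text{if }(i,j)\ne(3,3),\qquad\qquad
1-\frac{\zeta_3^2}{|\zeta|^2}=\frac{|\ell|^2}{|\zeta|^2}\quad\text{if }i=j=3.
\]
By \eqref{pres}, with the bar denoting the vertical average,
\[
p-\bar p=\sum_{i,j}T_{ij}(U_iU_j)-\eps^2\big(w^2-\overline{w^2}\big).
\]
The last term contributes at most
$C\eps\|w\|_2\|\nH U\|_2\|F\|_\infty$ at each time. By \eqref{basic}, its time integral is
bounded by $C\eps\|F\|_{L^\infty(Q_T)}$.

The symbols of the $T_{ij}$ are real and even, and are bounded by
$|\ell|/|\zeta|\le\eps|\ell|/|m|$. If $g$ is a component of $T_{ij}F$, it follows that
\[
\|\partial_zg\|_2\le\eps\|\nH F\|_2,\qquad\|g\|_6\le C\|F\|_6.
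\]
Since $g$ has zero vertical average, $\sup_z|g|^4\le4\int_{-1}^1|g|^3|\partial_zg|\,dz$. Hence
\[
\|g\|_{L^4_xL^\infty_z}^4\le4\|g\|_6^3\|\partial_zg\|_2\le C\eps\|F\|_\infty^3\|\nH F\|_2.
\]
Moving $T_{ij}$ onto $F$ and applying the H\"older inequality, we obtain
\[
\Big|\int_\Omega T_{ij}\nH(U_iU_j)\cdot F\Big|
\le C\eps^{1/4}\|U\|_{L^4_xL^2_z}\|\nH U\|_2\|F\|_\infty^{3/4}\|\nH F\|_2^{1/4}.
\]
It remains to integrate in time, using \eqref{basic} and the H\"older inequality.
\end{proof}

\begin{proposition}\label{pro2}
Let $\Phi(\xi)=\frac c2|\xi|^2+\Psi(\xi)$ be convex on $\mathbb R^2$, where $c\ge0$ and
$\Psi\in C^2$ has bounded first and second derivatives. Then, uniformly in $t\le T$,
\[
\int_\Omega\Phi(v_n(t))+\iQ\Phi''(v_n)[\nH v_n]
\le\int_\Omega\Phi(v_0)+\iQ|\nH\bar p_n|\,|\Phi'(v_n)|+o(1).
\]
\end{proposition}

\begin{proof}
Add $c/2$ times \eqref{adm} to the identity of Lemma \ref{chain} for $\Psi(v_n)$, and drop the
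terms containing $w_n$. The vertical dissipation terms add up to
$\delta_n\Phi''(v_n)[\partial_zv_n]\ge0$, and can be dropped as well. By Proposition \ref{pro1}
with $F=\Psi'(v_n)$, we may replace $p_n$ by $\bar p_n$ at the cost of $o(1)$. Finally,
$\int_\Omega\nH\bar p_n\cdot v_n=0$ for a.e.\ $t$, because $\int_{-1}^1v_n\,dz\in L^4(M)$ is
divergence-free and $\nH\bar p_n\in L^{4/3}(M)$. So $\Psi'$ may be replaced by $\Phi'$ in the
pressure term.
\end{proof}

We apply this to a truncated $L^4$ norm. It is essential that the constant below does not
depend on the level of truncation.

\begin{proposition}\label{pro3}
Let $K>0$ and $\theta_n=\min\{|v_n|,K\}$. Then
\[
\limsup_{n\to\infty}\Big(\sup_{t\le T}\|\theta_nv_n\|_2^2
+\int_0^T\|\theta_n\nH v_n\|_2^2\,dt\Big)\le CK^2\omega(K)\le C\|v_0\|_4^4,
\]
where $C$ depends only on $T$, $M$ and $\|v_0\|_2$.
\end{proposition}

\begin{proof}
Define $\phi$ by $\phi''(r)=\min\{r^2,1\}$ and $\phi(0)=\phi'(0)=0$. Thus $\phi'(r)=r^3/3$ for
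$r\le1$ and $\phi'(r)=r-2/3$ for $r\ge1$. The function $\Phi(\xi)=K^4\phi(|\xi|/K)$ satisfies
the hypotheses of Proposition \ref{pro2} with $c=K^2$. With $\theta=\min\{|\xi|,K\}$, one has
\[
\tfrac1{12}\theta^2|\xi|^2\le\Phi\le\tfrac12\theta^2|\xi|^2,\qquad
|\Phi'|\le\theta^2|\xi|,\qquad\Phi''\ge\tfrac13\theta^2I.
\]
Put $G=\|\theta_nv_n\|_{L^2_z}$, so that $\|\nH G\|_{2,M}\le2\|\theta_n\nH v_n\|_2$. Since
$\theta_n^2\le\theta_n|v_n|$ and $|v_n|^2\le\theta_n^2+K^{-2}\theta_n^2|v_n|^2$, we have
\[
\|\theta_n\|_{L^2_z}\le C\min\{G^{1/2},K\},\qquad\|v_n\|_{L^2_z}\le C(G^{1/2}+G/K).
\]
Also $\int_{-1}^1|\Phi'(v_n)|\,dz\le G\|\theta_n\|_{L^2_z}$. By \eqref{pbar2} and the
Gagliardo-Nirenberg inequalities on $M$,
\begin{align*}
\int_\Omega|\nH\bar p_n||\Phi'(v_n)|
&\le C\|\nH v_n\|_2\Big(\|G\|_{2,M}^{1/2}+\frac{\|G\|_{4,M}}K\Big)
\min\big\{\|G\|_{6,M}^{3/2},\,K\|G\|_{4,M}\big\}\\
&\le C\|\nH v_n\|_2\big(\|G\|_{2,M}^{1/2}\|G\|_{6,M}^{3/2}+\|G\|_{4,M}^2\big)\\
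&\le C\|\nH v_n\|_2\|G\|_{2,M}\big(\|G\|_{2,M}+\|\nH G\|_{2,M}\big)\\
&\le\tfrac16\|\theta_n\nH v_n\|_2^2+C(1+\|\nH v_n\|_2^2)\|\theta_nv_n\|_2^2.
\end{align*}
Proposition \ref{pro2} now yields
\begin{align*}
\tfrac1{12}\|\theta_nv_n(t)\|_2^2&+\tfrac16\int_0^t\|\theta_n\nH v_n\|_2^2\,ds\\
&\le\tfrac12K^2\omega(K)+o(1)+C\int_0^t(1+\|\nH v_n\|_2^2)\|\theta_nv_n\|_2^2\,ds,
\end{align*}
and the Gronwall inequality and \eqref{basic} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We prove the theorem for admissible sequences. Dividing the estimate of Proposition
\ref{pro3} by $K^2$ gives \eqref{tail}, and $\omega(K)\to0$ by dominated convergence. In
particular, the functions $|v_n|^2$ are uniformly integrable on $Q_T$.

Let $\varphi\in\cH$ be smooth, and let $\varphi_3$ be obtained from it by \eqref{w}. Testing
\eqref{NS} with $(\varphi,\varphi_3)$ and using \eqref{basic}, we see that the time derivative
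of $\int_\Omega(v_n\cdot\varphi+\eps_n^2w_n\varphi_3)$ is bounded in $L^2(0,T)$. Moreover,
$\eps_n^2\|w_n\|_2\le C\eps_n$. The Arzel\`a-Ascoli and Dunford-Pettis theorems, with a diagonal
argument, give a subsequence along which the stated convergences hold for all $T$. Writing
$V_n=v_n-v$, we thus have
\begin{equation}\label{unif}
\sup_{t\le T}\Big|\int_\Omega V_n(t)\cdot\psi\Big|\to0\qquad\text{for every }\psi\in L^2,
\end{equation}
and $v_n\otimes v_n\rightharpoonup v\otimes v+R$ in $L^1(Q_T)$.

To find the limit of $w_nv_n$, set $I_n=\int_{-1}^zV_n\,dz'$. This sequence is bounded in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1(\Omega))$, and $I_n(t)\rightharpoonup0$ in $L^2$ for each
$t$. The inequality $\|I_n\|_2\le\kappa\|I_n\|_{H^1}+C_\kappa\|I_n\|_{H^{-1}}$, valid for all
$\kappa>0$, shows that $I_n\to0$ in $L^2(Q_T)$. Since $w_n-w=-\nH\cdot I_n$, we get, for
smooth $\psi$,
\[
\iQ(w_n-w)v_n\cdot\psi=\iQ I_n\cdot\nH(v_n\cdot\psi)\to0.
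\]
Hence $\iQ w_nv_n\cdot\psi\to\iQ wv\cdot\psi$. In the weak form of \eqref{NS}, all terms with a
factor $\eps_n^2$ or $\delta_n$ tend to zero by \eqref{basic}. This proves \eqref{weak}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We keep the subsequence, the limit $v$, the stress $R$ and the difference $V_n=v_n-v$ from the
last proof. The matrix $R$ is nonnegative, so $|R|\le\tr R$, and
\[
|v_n|^2\rightharpoonup F:=|v|^2+\tr R\qquad\text{in }L^1(Q_T).
\]
We first bound the error in terms of the work done by $R$.

\begin{proposition}\label{pro4}
Assume that $F\in L^2(Q_T)$, and set
\[
\Lambda(t)=\sup_{s\le t}\Big|\int_0^s\!\!\int_\Omega R:\nH v\Big|.
\]
Then, for all $t\le T$ and $K>0$,
\begin{gather}
\limsup_{n\to\infty}\cE_n(t)\le3\Lambda(t),\label{EL}\\
\Lambda(t)\le3\limsup_{n\to\infty}\iQ\min\{|v|,K\}|V_n||\nH V_n|
+2\int_0^t\!\!\int_{\{|v|>K\}}|R||\nH v|.\label{LE}
\end{gather}
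\end{proposition}

\begin{proof}
The assumption gives $v\in L^4(Q_T)$ and $R\in L^2(Q_T)$, so Lemma \ref{energy} applies. The set
$v([0,T])$ is then compact in $L^2$, and \eqref{unif} implies that
$\int_\Omega V_n(s)\cdot v(s)\to0$ uniformly in $s\le T$. Likewise,
$\int_0^s\int_\Omega\nH V_n:\nH v\to0$ uniformly, since these functions of $s$ are
equicontinuous. Subtracting the identity of Lemma \ref{energy} from \eqref{adm}, we obtain
\begin{align*}
\|V_n(s)\|_2^2+\eps_n^2\|w_n(s)\|_2^2
&+2\int_0^s\big(\|\nH V_n\|_2^2+\eps_n^2\|\nH w_n\|_2^2+\delta_n\|\partial_zU_n\|_2^2\big)\\
&\le-2\int_0^s\!\!\int_\Omega R:\nH v+o(1),
\end{align*}
uniformly in $s\le T$. This gives \eqref{EL}.

Next, $|\nH\cdot(V_n\otimes V_n)|\le3|V_n||\nH V_n|$. The right-hand side is uniformly
integrable, because $|V_n|^2$ is uniformly integrable and $\nH V_n$ is bounded in $L^2(Q_T)$.
Hence $\nH\cdot(V_n\otimes V_n)\rightharpoonup\nH\cdot R$ in $L^1(Q_T)$. Let
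$v^K=v\min\{1,K/|v|\}$. This field is bounded, $|\nH v^K|\le|\nH v|$, and $\nH v^K=\nH v$ a.e.\
on $\{|v|\le K\}$. Mollifying $v^K$ horizontally justifies the integration by parts
\[
\int_0^s\!\!\int_\Omega R:\nH v^K=-\int_0^s\!\!\int_\Omega v^K\cdot(\nH\cdot R)
=-\lim_{n\to\infty}\int_0^s\!\!\int_\Omega v^K\cdot\big(\nH\cdot(V_n\otimes V_n)\big).
\]
Writing $v=v^K+(v-v^K)$ in the definition of $\Lambda$, we get \eqref{LE}.
\end{proof}

The next two propositions provide the bounds on $v$ that are needed in \eqref{LE}.

\begin{proposition}\label{pro5}
If $v_0$ satisfies {\rm(B)}, then $F\in L^4(Q_T)$, and there are $c,C>0$ such that
\[
|\{|v(t)|>K\}|\le Ce^{-cK^2}\qquad\text{for all }t\le T,\ K>0.
\]
\end{proposition}

\begin{proof}
The constants in this proof may depend on $T$, $M$ and $v_0$, but not on the parameters
$K,N,\lambda$. Split the integrand in \eqref{pbar} according to whether $|v_n|\le K$ or
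$|v_n|>K$, and write accordingly $\nH\bar p_n=P_n+P_n'$. Then
\[
\|P_n\|_{2,M}\le C\|\theta_n\nH v_n\|_2,\qquad
\|P_n'\|_{4/3,M}\le C\|v_n\|_{L^4_xL^2_z}\|\mathbf 1_{\{|v_n|>K\}}\nH v_n\|_2.
\]
Since $v_0\in L^4$, Proposition \ref{pro3} and \eqref{tail} show that
\begin{equation}\label{split}
\limsup_n\int_0^T\|P_n\|_{2,M}^2\,dt\le C,\qquad
\limsup_n\int_0^T\|P_n'\|_{1,M}\,dt\le C\omega(K)^{1/2}.
\end{equation}

For $\lambda,N\ge1$, let
\[
\phi(s)=N\log\Big(1+\frac{e^{\lambda s}}N\Big),\qquad
\psi(s)=\frac{\phi'(s)}\lambda=\frac{e^{\lambda s}}{1+e^{\lambda s}/N}.
\]
Then $0<\psi\le\min\{N,\phi\}$, $0<\psi'\le\lambda\psi$, and $\phi(s)$ increases to
$e^{\lambda s}$ as $N\to\infty$. Let $g$ be one of the four functions $\pm v_{n,1},\pm v_{n,2}$,
and put $f=\psi(g)^{1/2}$ and $y=\int_\Omega\phi(g)$. We have $\|f\|_2^2\le y$ and
\[
|\nH f|^2=\frac{\psi'(g)^2}{4\psi(g)}|\nH g|^2\le\frac14\phi''(g)|\nH g|^2.
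\]
By \eqref{lad} and the Young inequality,
\begin{align*}
\int_\Omega|\nH\bar p_n|\phi'(g)
&\le\lambda\|P_n\|_{2,M}\|f\|_{L^4_xL^2_z}^2+2\lambda N\|P_n'\|_{1,M}\\
&\le\|\nH f\|_2^2+C(1+\lambda^2\|P_n\|_{2,M}^2)\,y+2\lambda N\|P_n'\|_{1,M}.
\end{align*}
Apply Proposition \ref{pro2} with $c=0$ and $\Phi(\xi)=\phi(\pm\xi_i)$, and then the Gronwall
inequality. In view of \eqref{split},
\[
\limsup_n\,\sup_{t\le T}y(t)\le
\Big(\int_\Omega e^{\lambda|v_0|}+C\lambda N\omega(K)^{1/2}\Big)e^{C\lambda^2}.
\]
Letting $K\to\infty$ and using $\lambda|v_0|\le a|v_0|^2+\lambda^2/(4a)$, we arrive at
\begin{equation}\label{exp}
\limsup_n\,\sup_{t\le T}\int_\Omega\phi(\pm v_{n,i})\le Ce^{C\lambda^2},\qquad i=1,2.
\end{equation}

As $\phi$ is convex, the same bound holds for $v(t)$. Letting $N\to\infty$ gives
$\int_\Omega e^{\pm\lambda v_i(t)}\le Ce^{C\lambda^2}$, and so
$|\{|v(t)|>K\}|\le4Ce^{C\lambda^2-\lambda K/2}$. For large $K$ we choose $\lambda=K/(4C)$, and
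the tail bound follows.

Finally, take $\lambda=1$ and $N=e^K$, so that $\phi(s)\ge\frac12e^{\min\{s,K\}}$. By
\eqref{exp}, $\limsup_n\|\theta_n\|_{L^8(Q_T)}\le C$, uniformly in $K$. Since
$|v_n|=\theta_n+(|v_n|-K)_+$, estimate \eqref{tail} and Lemma \ref{moment} give
$F\in L^4(Q_T)$.
\end{proof}

\begin{proposition}\label{pro6}
Let $v_0$ satisfy {\rm(A)}, and let $\sigma>0$ be sufficiently small, depending only on $M$.
Then there are $\tau\in(0,1]$ and a function $b$ on $M\times(0,\tau)$, with
$\|b\|_{X_\tau}\le C_0\sigma$, such that $|v|\le2b$ a.e.\ in $Q_\tau$. Moreover,
$F\in L^2(Q_\tau)$.
\end{proposition}

\begin{proof}
Let $b_0=\operatorname{ess\,sup}_z|v_0|\in L^2(M)$. Then
$\|e^{t\Delta_H}b_0\|_{X_\tau}\to0$ as $\tau\to0$. By \eqref{adm},
\[
\limsup_n\,2\int_0^\tau\|\nH v_n\|_2^2\,dt\le\|v_0\|_2^2-\|v(\tau)\|_2^2,
\]
and the right-hand side tends to zero as $\tau\to0$, by the weak continuity of $v$. In view of
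\eqref{pbar2} and \eqref{basic}, we can fix $\tau$ so that Lemma \ref{barrier} applies with
$h=|\nH\bar p_n|$ for all large $n$. It provides $b_n\ge0$ with
\[
\partial_tb_n-\Delta_Hb_n=2b_n|\nH b_n|+|\nH\bar p_n|,\qquad b_n(0)=b_0,\qquad
\|b_n\|_{X_\tau}\le C_0\sigma.
\]

Let $g_1,\dots,g_4$ be the functions $\pm v_{n,i}-b_n$, $i=1,2$. Since $b_n$ does not depend on
$z$, the vertical velocity does not act on it, and
\begin{align*}
(\partial_t+u_n\cdot\nabla-\Delta_H-\delta_n\partial_z^2)g_l
&=\mp\partial_ip_n-v_n\cdot\nH b_n-2b_n|\nH b_n|-|\nH\bar p_n|\\
&\le\mp\partial_i(p_n-\bar p_n)+(|v_n|-2b_n)|\nH b_n|.
\end{align*}
Both right-hand sides belong to $L^1(Q_\tau)$. Fix $K>0$, define $\beta$ by
$\beta'(s)=\min\{s_+,K\}$ and $\beta(0)=0$, and put
\[
\gamma_l=\beta'(g_l),\qquad\gamma=(\gamma_1,\dots,\gamma_4),\qquad q=(|v_n|-K)_+.
\]
Then $\gamma_l^2\le2\beta(g_l)$ and $|\nH\gamma_l|^2=\beta''(g_l)|\nH g_l|^2$. Because $b_n\ge0$,
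\begin{equation}\label{exc}
(|v_n|-2b_n)_+\le\sum_l(g_l)_+\le\sum_l\gamma_l+4q.
\end{equation}
Lemma \ref{chain} is valid for $\Psi=\beta$, as one sees by approximating
$\beta''=\mathbf 1_{(0,K)}$ from below by continuous functions. The initial term is at most
$K\|v_n(0)-v_0\|_1=o(1)$. The term containing $p_n-\bar p_n$ is $o(1)$ by Proposition
\ref{pro1}, since $0\le\gamma_l\le K$ and $\nH\gamma_l$ is bounded in $L^2(Q_\tau)$. Summing over
$l$ and using \eqref{exc} and \eqref{lad}, we find
\begin{align*}
[\gamma]_\tau^2&\le o(1)+C\|\nH b_n\|_{L^2}\|\gamma\|_{Y_\tau}
\big(\|\gamma\|_{Y_\tau}+\|q\|_{Y_\tau}\big)\\
&\le o(1)+C\sigma\big([\gamma]_\tau^2+[q]_\tau^2\big),
\end{align*}
with $C$ depending only on $M$. For small $\sigma$, this and \eqref{tail} imply
\[
\limsup_n\big([\gamma]_\tau^2+[q]_\tau^2\big)\le C\omega(K).
\]
As $K$ is arbitrary, \eqref{exc} shows that $(|v_n|-2b_n)_+\to0$ in $L^2(Q_\tau)$. Lemma
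\ref{moment} now gives $F\in L^2(Q_\tau)$. Any weak limit point $b$ of $b_n$ in $X_\tau$
satisfies $|v|\le2b$ and $\|b\|_{X_\tau}\le C_0\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) We prove the assertion for admissible sequences. It is enough to show, for every $T$, that
$\cE_n(T)\to0$ and $v\in L^4(Q_T)$. Indeed, the first fact gives $R=0$, and Lemma \ref{energy}
then gives the continuity of $v$ and \eqref{EE}.

\emph{Case} (B). By Proposition \ref{pro5}, $v\in L^4(Q_T)$ and Proposition \ref{pro4} applies.
The first integral in \eqref{LE} is at most
$K\big(\int_0^t\cE_n\,ds\big)^{1/2}\cE_n(t)^{1/2}$. The second is at most
\[
\|R\|_{L^4(Q_T)}\|\nH v\|_{L^2(Q_T)}\big|Q_T\cap\{|v|>K\}\big|^{1/4}.
\]
The sequence $\cE_n(T)$ is bounded, so Fatou's lemma, \eqref{EL}, Proposition \ref{pro5} and the
Young inequality yield
\[
\Lambda(t)\le C_1K^2\int_0^t\Lambda\,ds+C_1e^{-c_1K^2},\qquad t\le T,
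\]
with $c_1,C_1>0$ independent of $K$. Suppose that $\Lambda=0$ on $[0,t_1]$, which is true for
$t_1=0$. The Gronwall inequality gives
\[
\Lambda(t)\le C_1e^{(C_1(t-t_1)-c_1)K^2},\qquad t_1\le t\le T.
\]
Letting $K\to\infty$, we get $\Lambda(t)=0$ for $t\le\min\{T,t_1+c_1/(2C_1)\}$. After finitely
many steps, $\Lambda(T)=0$, and \eqref{EL} shows that $\cE_n(T)\to0$.

\emph{Case} (A). Take $\tau$ and $b$ from Proposition \ref{pro6}, and use Proposition \ref{pro4}
on $[0,\tau]$. Bound $\min\{|v|,K\}$ by $2b$ in \eqref{LE}, and let $K\to\infty$. By \eqref{lad}
and \eqref{EL},
\[
\Lambda(\tau)\le6\|b\|_{L^4}\limsup_n\|V_n\|_{Y_\tau}\|\nH V_n\|_{L^2(Q_\tau)}
\le C\sigma\Lambda(\tau),
\]
where $C$ depends only on $M$. Choosing $\sigma$ small, we obtain $\Lambda(\tau)=0$. Hence
$\cE_n(\tau)\to0$, and \eqref{EE} holds on $[0,\tau]$.

Pick $t_0\in(0,\tau)$ such that $b(t_0)\in H^1(M)$ and $|v(t_0)|\le2b(t_0)$ a.e. By Trudinger's
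inequality \cite{Tru}, $e^{ab(t_0)^2}$ is integrable on $M$ for some $a>0$. Thus $v(t_0)$
satisfies (B). Furthermore, $v_n(t_0)\to v(t_0)$ in $L^2$ and, uniformly in $t\ge t_0$,
\[
E_n(t)+2\int_{t_0}^tD_n\,ds\le\|v_0\|_2^2-2\int_0^{t_0}D_n\,ds+o(1)=\|v(t_0)\|_2^2+o(1).
\]
So $u_n(t_0+\cdot)$ is admissible for $v(t_0)$. Case (B), applied to this sequence, gives the
required convergence and $L^4$ bound on $[t_0,T]$.

(ii) Let $\tilde v$ be the strong solution, $\tilde u=(\tilde v,\tilde w)$, and
$(V,W)=u-\tilde u$. By \eqref{lad}, both $v$ and $\partial_z\tilde v$ belong to $Y_T$. Also
$v\in L^4(Q_T)$ and $w\in L^2(0,T;L^2_xL^\infty_z)$. Mollification therefore shows that
$\varphi=\tilde v$ is allowed in \eqref{weak}. The equation for $\tilde v$ holds in $L^2(\Omega)$
for a.e.\ $t$, and can be multiplied by $v$. Adding the two identities, we get
\[
\Big[\int_\Omega v\cdot\tilde v\Big]_0^t+2\iQ\nH v:\nH\tilde v
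=\iQ\big((u-\tilde u)\cdot\nabla\tilde v\big)\cdot v.
\]
The last factor $v$ can be replaced by $V$, since $|\tilde v|^2\in H^1$ for a.e.\ $t$ and
$u-\tilde u$ is divergence-free. Both solutions satisfy \eqref{EE}, by Lemma \ref{energy}. Hence
\[
\tfrac12\|V(t)\|_2^2+\int_0^t\|\nH V\|_2^2\,ds
\le\iQ\big(|V|^2|\nH\tilde v|+|W||\partial_z\tilde v||V|\big).
\]
By \eqref{w} and \eqref{lad}, the spatial integral on the right is at most
\begin{align*}
&C\|V\|_{L^4_xL^2_z}^2\|\nH\tilde v\|_{H^1}
+C\|\nH V\|_2\|\partial_z\tilde v\|_{L^4_xL^2_z}\|V\|_{L^4_xL^2_z}\\
&\qquad\le\tfrac12\|\nH V\|_2^2
+C\big(1+\|\nH\tilde v\|_{H^1}^2+\|\partial_z\tilde v\|_{L^4_xL^2_z}^4\big)\|V\|_2^2.
\end{align*}
The coefficient of $\|V\|_2^2$ is integrable in time, so $V=0$ by the Gronwall inequality. Thus
every subsequence has a further subsequence converging to $\tilde v$ on $[0,T]$, and the whole
sequence converges.
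\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) The basis is uniformly bounded, so $A^2:=\sup_j\|e_j\|_\infty^2\sum_jc_j^2$ is finite. We may
assume that $A>0$. Let $S$ be a component of a partial sum of $\sum_js_jc_je_j$, evaluated at a
point of $\Omega$. Hoeffding's inequality gives
\[
\mathbb P(|S|>r)\le2e^{-r^2/(2A^2)},
\]
so that $\mathbb E\,e^{|S|^2/(4A^2)}\le3$. A subsequence of the partial sums converges a.e.\ on
the product of $\Omega$ and the probability space. By the Cauchy-Schwarz inequality, Fatou's
lemma and Fubini's theorem,
\[
\mathbb E\int_\Omega e^{|v_0|^2/(8A^2)}\le3|\Omega|.
\]
Therefore (B) holds almost surely, and Theorem \ref{thm1} applies.

(ii) For $T\in\mathbb N$, let $\mathcal Z_T$ be the Banach space of triples whose first entry is
a bounded function from $[0,T]$ to $L^2(\Omega)$, with the supremum norm, and whose other two
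entries are in $L^2(Q_T)$. To a solution $u$ of \eqref{NS} and a solution $v$ of \eqref{PE} we
associate the elements
\[
Z(u)=(U,\nH U,\delta^{1/2}\partial_zU),\qquad Z_0(v)=\big((v,0),\nH(v,0),0\big)
\]
of $\mathcal Z_T$. Then $\cE_n(T)\to0$ means that $Z(u_n)\to Z_0(v)$.

For $v_0\in\cH$ and $0<r<1$, let $\mathcal S_r(v_0)$ be the closure in $\mathcal Z_T$ of the set
of all $Z(u)$, where $u$ is a Leray-Hopf weak solution with
\[
0<\eps,\delta<r,\qquad\|v(0)-v_0\|_2+\eps\|w(0)\|_2<r.
\]
These sets are nonempty and increase with $r$. Define
\[
d_T(v_0)=\inf_r\,\operatorname{diam}\mathcal S_r(v_0),\qquad
\mathcal G=\bigcap_{T,j\in\mathbb N}\{v_0\in\cH:\ d_T(v_0)<1/j\}.
\]
If $\|v_0'-v_0\|_2<r/2$, then $\mathcal S_{r/2}(v_0')\subset\mathcal S_r(v_0)$. Hence each set in
this intersection is open. Every $v_0\in\cH\cap H^2$ satisfies (A) and has a global strong
solution by \cite{CLT1}, so $d_T(v_0)=0$ for all $T$ by Theorem \ref{thm1}(ii). Thus
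$\mathcal G$ is a dense countable intersection of open sets.

Let $v_0\in\mathcal G$. By completeness, $\bigcap_r\mathcal S_r(v_0)$ consists of one point $Z$,
and $Z(u_n)\to Z$ for every approximating sequence. Choose $v_0^j\in\cH\cap H^2$ with
$v_0^j\to v_0$ in $L^2$, and let $v^j$ be the corresponding strong solutions. For each $r$,
Theorem \ref{thm1} shows that $Z_0(v^j)\in\mathcal S_r(v_0)$ when $j$ is large. Therefore
$Z=\lim_jZ_0(v^j)=Z_0(v)$ for some $v\in C([0,T];\cH)$, which inherits \eqref{EE} from the $v^j$.
The limits obtained for different $T$ agree, and \eqref{conv} holds. In particular $R=0$ in
Theorem \ref{thm3}, so $v$ is a global weak solution to \eqref{PE} with datum $v_0$.
\end{proof}

\end{document}
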